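# Bohm potential for arbitrary states of the time dependent harmonic oscillator

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain an exact expression for the mean Bohm potential of every finite-energy state of a time dependent harmonic oscillator in any dimension, with no ansatz for the phase or the amplitude. For isotropic oscillators it becomes a dispersion relation: the mean Bohm potential is the sum of an Ermakov term, a Hilbert transform of the mean phase curvature, and a non-negative remainder given by the complex zeros of the wavefunction. In one dimension the remainder vanishes only for Gaussian amplitudes with a quadratic Ermakov phase. We also find all states with no remainder in two and three dimensions, and we determine the stable rotating traps in which Gaussians minimize the time averaged Bohm potential.

## 1. Introduction

Oscillators with a variable frequency describe trapped ions, cavity fields and light in graded media. They are solved by invariants built from the Ermakov equation [1,2], a method that extends to several dimensions [3].

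In the Madelung–Bohm formalism [4], Ji and Soh [5] obtained the trajectories of the eigenstates and coherent states of the invariant. Soto-Eguibar, Asenjo, Hojman and Moya-Cessa [6] showed that a Gaussian amplitude and a quadratic phase lead to the one-dimensional oscillator if the width $\rho$ solves the Ermakov equation. Their Bohm potential is $V_B=-x^2/2\rho^4+1/2\rho^2$, with mean value $1/4\rho^2$.

For a general state, $8\langle V_B\rangle$ is the Fisher information of the position density [7]. It has lower bounds of Cramér–Rao type [7,8], which involve variances and become weak for broad states. A product inequality for the position and momentum Fisher informations holds for real wavefunctions [9], but fails in general [10].

Here we remove both assumptions of [6], as well as the restriction to one dimension. Equations (11) and (12) hold for every finite-energy state and every frequency matrix. For isotropic oscillators they give our main result, the instantaneous relation (15). Its equality case provides a converse to [6], in which the Gaussian amplitude and the quadratic phase are conclusions. For rotating anisotropic traps they give the necessary and sufficient condition (21).

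We use the complex-time Segal–Bargmann transform [11], and we differentiate Gaussian expectations along a heat flow as in Janson's work [12]. The step from a zero-free entire function to a Gaussian is Hudson's [13].

## 2. $n$-dimensional Madelung–Bohm approach

With $\hbar=m=1$ and a real, symmetric, continuous matrix $K(t)$, consider

$$i\partial_t\psi=-\tfrac12\Delta\psi+\tfrac12x^TK(t)x\,\psi,\qquad x\in\mathbb R^n. \tag{1}$$

Writing $\psi=Ae^{iS}$ introduces the Bohm potential $V_B=-\Delta A/2A$. All states below are normalized and have finite energy, meaning that $\nabla\psi$ and $x\psi$ are square integrable. We define the mean Bohm potential and the mean phase curvature in their integrated-by-parts forms,

$$\langle V_B\rangle=\tfrac12\int|\nabla A|^2dx,\qquad \langle\Delta S\rangle=-2\int\nabla A\cdot A\nabla S\,dx. \tag{2}$$

Here $\nabla A+iA\nabla S$ stands for $\bar\psi\nabla\psi/|\psi|$, taken as zero where $\psi=0$. Nodes and vortices are therefore allowed. For complex vectors $u\cdot v=\sum u_jv_j$ has no conjugation, and $u$ is called null if $u\cdot u=0$.

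Let the real invertible matrix $\rho(t)$ solve the matrix Ermakov equation

$$\ddot\rho+K\rho=(\rho^T)^{-1}C,\qquad C=(\rho^T\rho)^{-1},\qquad R=\dot\rho\rho^{-1}=R^T. \tag{3}$$

Any Gaussian solution proportional to $\exp[\frac i2x^T(R+iG)x]$ provides one, through $\dot\rho=R\rho$ and $\rho(0)=G(0)^{-1/2}$. Then $G=(\rho\rho^T)^{-1}$. The standard substitution

$$\psi=(\det\rho)^{-1/2}e^{ix^TRx/2}\varphi(y,t),\qquad y=\rho^{-1}x, \tag{4}$$

turns (1) into

$$i\partial_t\varphi=\left(\hat a^\dagger C\hat a+\tfrac12\operatorname{tr}C\right)\varphi,\qquad \hat a=(y+\nabla)/\sqrt2. \tag{5}$$

For $n=1$, the wavefunction of [6] corresponds to $\varphi\propto\gamma(y)=\pi^{-n/4}e^{-y^2/2}$. In any dimension this state has

$$4\langle V_B\rangle=\operatorname{tr}C,\qquad\langle\Delta S\rangle=\operatorname{tr}R. \tag{6}$$

## 3. Operator approach to the mean Bohm potential

### 3.1 Continuation of the wavefunction

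For a complex symmetric matrix $W$ with $\|W\|\le1$, define polynomials in $\zeta\in\mathbb C^n$, labelled by multi-indices $k$, through

$$\sum_kP_k(\zeta,W)\frac{s^k}{\sqrt{k!}}=\exp\left(\sqrt2\,s\cdot\zeta-\tfrac12s^TWs\right). \tag{7}$$

Let $\mathbb E_W$ be the expectation for a centered Gaussian vector $\zeta$ with $\mathbb E_W\zeta\zeta^\dagger=I/2$ and $\mathbb E_W\zeta\zeta^T=W/2$. For $\|W\|<1$ it has a positive density $\nu_W$ on $\mathbb C^n$.

The product of (7) at $s$ with the conjugate of (7) at $s'$ has expectation $e^{s\cdot\bar s'}$, so the $P_k$ are orthonormal for each $W$. Equation (7) also shows that, on this basis,

$$\nabla=\sqrt2\,\hat a,\qquad \zeta=(\hat a^\dagger+W\hat a)/\sqrt2. \tag{8}$$

The functions $\gamma P_k(y,I)$ are the Hermite functions. We expand $\varphi(y,0)=\gamma\sum c_kP_k(y,I)$ and set

$$f(\zeta,W)=\sum_kc_kP_k(\zeta,W).$$

Then $\mathbb E_W|f|^2=1$, and $\mathbb E_W|\nabla f|^2=2\sum|k||c_k|^2$ is finite and independent of $W$. For $\|W\|<1$, the mean value inequality on unit balls shows that the series converges locally uniformly. It also shows that the holomorphic sum is bounded by a multiple of $e^{c|\zeta|^2}$, locally uniformly in $W$.

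Define the unitary matrix $U$ by $\dot U=-iUC$, $U(0)=I$. Substitution of (7) in (5) verifies that

$$\varphi=e^{-\frac i2\int_0^t\operatorname{tr}C}\,\gamma(y)f\big(Uy,W(t)\big),\qquad W(t)=UU^T,\qquad \dot W=-2iUCU^T. \tag{9}$$

For this unitary $W$, the vector $\zeta$ is distributed as $Uy$, where $y$ has density $\gamma^2$.

We now introduce the bounded matrix function

$$M(W)=\mathbb E_W\!\left[\frac{\bar f}{f}\,\nabla f\,\nabla f^T\right]-2\langle\hat a\hat a^T\rangle_{t=0}, \tag{10}$$

with $\bar f/f=0$ where $f=0$.

This function is continuous at every $W$ that is unitary or has norm less than one. To see this, represent $\zeta$ as the square root of its real covariance matrix applied to a fixed standard normal vector. Then $f$ and $\nabla f$ depend continuously on $W$ in $L^2$, as uniform limits of their partial sums. The bounded factor $\bar f/f$ converges in probability where the limiting $f$ is nonzero. Where that limit vanishes, so does $\nabla f$ almost everywhere, as for any Sobolev function.

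### 3.2 Real times

Put $\xi=\bar\varphi\nabla\varphi/|\varphi|$. From (2) and (4),

$$2\int(\operatorname{Re}\xi)^TC\xi\,dy=4\langle V_B\rangle-i\big(\langle\Delta S\rangle-\operatorname{tr}R\big).$$

From (9),

$$\frac i2\,\mathbb E_W\!\left[\frac{\bar f}f\nabla f^T\dot W\nabla f\right]=\int(\xi+y|\varphi|)^TC(\xi+y|\varphi|)\,dy.$$

We expand the right side using $\xi^TC\xi=2(\operatorname{Re}\xi)^TC\xi-\nabla\bar\varphi^TC\nabla\varphi$. The terms other than $2(\operatorname{Re}\xi)^TC\xi$ give

$$\int\left(-\nabla\bar\varphi^TC\nabla\varphi+2\bar\varphi\,y^TC\nabla\varphi+y^TCy\,|\varphi|^2\right)dy=2\langle\hat a^TC\hat a\rangle_t-\operatorname{tr}C.$$

In the Heisenberg picture $\hat a(t)=U^T\hat a$. Thus $2\langle\hat a^TC\hat a\rangle_t$ is cancelled by the last term of (10), and we arrive at

$$4\langle V_B\rangle-\operatorname{tr}C-i\big(\langle\Delta S\rangle-\operatorname{tr}R\big)=\frac i2\operatorname{tr}\big[M(W)\dot W\big]. \tag{11}$$

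### 3.3 Complex times

Let $W(w)$ be a holomorphic curve with $\|W\|<1$, and write $q=\nabla f^TW'\nabla f$. With $\bar\nabla=\partial/\partial\bar\zeta$, consider

$$\mathcal L=\partial_{\bar w}+\tfrac14\bar\nabla^T\,\overline{W'}\,\bar\nabla .$$

This operator commutes with multiplication by holomorphic functions, and $\mathcal L\bar f=0$ by (7). Its transpose annihilates $\nu_W$, which is the heat equation for a Gaussian density. The chain rule gives

$$\mathcal L\left[\frac{q\bar f^2}{|f|^2+\epsilon}\right]=\frac\pi4|q|^2\delta_\epsilon(f),\qquad\delta_\epsilon(z)=\frac{2\epsilon^2}{\pi(|z|^2+\epsilon)^3}.$$

The functions $\delta_\epsilon$ have unit integral on $\mathbb C$, and their convolutions with $(2\pi)^{-1}\ln|z|$ decrease to $(2\pi)^{-1}\ln|z|$. Compose these convolutions with $f$ and take the real Laplacian in $\zeta$. The resulting positive measures $|\nabla f|^2\delta_\epsilon(f)$ converge weakly to the Laplacian of $(2\pi)^{-1}\ln|f|$.

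By the Poincaré–Lelong formula [14], this limit is the $(2n-2)$-dimensional area $d\Sigma$ on $Z_w=\{\zeta:f=0\}$, counted with multiplicity. The weight $|q|^2/|\nabla f|^2$ is continuous if we set it to zero where $\nabla f=0$. In the sense of distributions, therefore,

$$\mathcal L\left[q\bar f/f\right]=\frac\pi4\frac{|q|^2}{|\nabla f|^2}\,d\Sigma .$$

We test this identity against $\alpha(w)\beta(\zeta/L)\nu_W$. Here $\alpha\ge0$ is a test function and $\beta$ is a radially decreasing cutoff, equal to one on the unit ball. Since $\nabla\ln\nu_W$ grows linearly, the terms with derivatives of $\beta$ are bounded by a constant times $|\nabla f|^2\nu_W$. They are supported in $|\zeta|\ge L$, so their integrals vanish as $L\to\infty$. The right side converges monotonically. The last term of (10) contributes only a holomorphic function, and hence

$$\partial_{\bar w}\operatorname{tr}\big[M(W)W'\big]=\frac\pi4D(w),\qquad D(w)=\int_{Z_w}\frac{|\nabla f^TW'\nabla f|^2}{|\nabla f|^2}\,\nu_W\,d\Sigma\ \ge0. \tag{12}$$

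## 4. Dispersion relation for the isotropic oscillator

### 4.1 Derivation

Take $K=\Omega^2(t)I$ and a scalar $\rho$, so that $\ddot\rho+\Omega^2\rho=\rho^{-3}$. In the time $\tau=\int_0^tdt'/\rho^2$, Eq. (5) is the unit oscillator and $W=e^{-2i\tau}I$. We use the curve $W=wI$, write $f(\zeta,w)$, and set

$$J(w)=\operatorname{tr}M(wI),\qquad\chi(\tau)=\rho^2\langle\Delta S\rangle-n\rho\dot\rho.$$

Thus $\chi$ measures the excess of the mean phase curvature over that of the quadratic phase in (4). Equation (11) reads

$$4\rho^2\langle V_B\rangle-n-i\chi=wJ(w),\qquad w=e^{-2i\tau}. \tag{13}$$

Both sides are continuous and $\pi$-periodic in $\tau$. If $\tau(t)$ has a bounded range, we extend them by evolving $\varphi$ in the unit oscillator.

Test (12) against $w^k$, $k\ge0$, times radial cutoffs that increase to one on the disc. As $J$ is continuous on the closed disc, the case $k=0$ shows that $D$ is integrable. Then, for every $k\ge0$,

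$$\frac1\pi\int_0^\pi\left(4\rho^2\langle V_B\rangle-n-i\chi\right)e^{-2ik\tau}d\tau=\frac1{2\pi i}\oint w^kJ\,dw=\frac14\int_{|w|<1}w^kD\,d^2w .$$

By the Poisson formula, the same Fourier coefficients belong to

$$\mathcal R(\tau)=\frac14\int_{|w|<1}\frac{1-|w|^2}{|e^{-2i\tau}-w|^2}\,D(w)\,d^2w\ \ge0. \tag{14}$$

Consequently $4\rho^2\langle V_B\rangle-n-\mathcal R-i\chi$ contains only the harmonics $e^{-2ik\tau}$ with $k\ge1$. Its real part is then minus the Hilbert transform of $\chi$. We have proved the following.

**Theorem 1.** *In any dimension, every finite-energy state of the isotropic time dependent oscillator satisfies, at almost every time,*

$$\boxed{\ \langle V_B\rangle=\frac1{4\rho^2}\left[\,n-\frac1\pi\,\mathrm{p.v.}\!\int_0^\pi\chi(\tau')\cot(\tau-\tau')\,d\tau'+\mathcal R(\tau)\right].\ } \tag{15}$$

*The remainder (14) either vanishes identically or is bounded below by a positive constant.*

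The last assertion holds because the kernel in (14) is at least $(1-|w|)/(1+|w|)$.

For $n=1$, $D$ is the sum of $|\partial_\zeta f|^2\nu_w$ over the complex zeros of $f$. As a check, the first excited state has $f=\sqrt2\zeta$, $\chi=0$ and $D=4/(\pi\sqrt{1-|w|^2})$. This gives $\mathcal R=2$ and the correct value $\langle V_B\rangle=3/4\rho^2$.

The Hilbert transform has zero mean. Hence, over any interval in which $\tau$ increases by $\pi$,

$$\int\langle V_B\rangle\,dt=\frac{n\pi}4+\frac\pi{16}\int_{|w|<1}D\,d^2w\ \ge\ \frac{n\pi}4 . \tag{16}$$

For comparison, when $n=1$ the Cramér–Rao inequality gives only $\pi/(8\sqrt{d})$, where $d\ge1/4$ is the determinant of the position–momentum covariance matrix.

### 4.2 States with no remainder

By (12), $\mathcal R=0$ exactly when $\nabla f\cdot\nabla f$ vanishes on the zero set $Z$ of $f(\zeta,w)$, $|w|<1$. We solve this condition for $n\le3$. We use $4\partial_wf+\Delta f=0$, where now $\Delta=\sum\partial_{\zeta_j}^2$.

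We first show that, at some $w$,

$$f=F(e\cdot\zeta)\exp\left(\tfrac12\zeta^TQ\zeta+b\cdot\zeta\right),\qquad e\cdot e=0,\qquad Qe\in\mathbb Ce, \tag{17}$$

with $F$ entire and $Q$ symmetric. If $Z$ is empty, the growth bound on $f$ gives (17) with $e=0$.

Suppose that $Z$ is not empty. No slice $f(\cdot,w)$ vanishes identically. So near a generic point of $Z$, after relabelling the coordinates,

$$f=\eta^mf_1,\qquad\eta=\zeta_n-\phi(\zeta_1,\dots,\zeta_{n-1},w),\qquad f_1\ne0.$$

On $Z$ we have $\nabla\eta\cdot\nabla\eta=0$. For $m=1$ this is the hypothesis, and for $m>1$ it is the order $\eta^{m-2}$ of the heat equation. It then holds identically, because $\nabla\eta$ does not depend on $\zeta_n$. This is impossible for $n=1$.

For $n=2,3$, the order $\eta^{m-1}$ gives

$$2\nabla\eta\cdot\nabla f_1+(\Delta\eta+4\partial_w\eta)f_1=0\quad\text{on }Z. \tag{18}$$

Differentiating $\nabla\eta\cdot\nabla\eta=0$ shows that $e=\nabla\eta$ and $\partial_w\eta$ are constant along the line $\zeta+se$, which lies in $Z_w$. It also shows that the Hessian $H$ of $\eta$ obeys $dH/ds=-H^2$.

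The matrix $H$ annihilates both $e$ and the $n$th coordinate vector, so it has rank at most one. Therefore $\Delta\eta=\theta/(1+\theta s)$ for a constant $\theta$, and (18) gives

$$f_1(s)=f_1(0)\,(1+\theta s)^{-1/2}e^{-2s\,\partial_w\eta}.$$

On the line, $f_1=\partial_n^mf/m!$ is entire in $s$, which forces $\theta=0$. The product $u\cdot v$ is nondegenerate on the plane annihilated by $H$, so $\operatorname{tr}H=0$ implies $H=0$. Thus $\eta=e(w)\cdot\zeta-c(w)$. The slice $Z_w$ contains the whole hyperplane $\eta=0$, and $\partial_n^mf$ has no zero on our line.

Every point of $Z$ is a limit of generic points. It therefore lies on a hyperplane with null normal that is contained in its slice. For $n\le3$, non-parallel null vectors are never orthogonal. A second, non-parallel hyperplane of $Z_w$ would thus meet our line, and $f$ would vanish to order at least $m+1$ there. This has just been excluded.

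So $Z_w$ is a union of parallel hyperplanes. Dividing $f$ by its restriction $F(e\cdot\zeta)$ to a transversal line leaves a zero-free entire function of order at most two. This proves the factorization in (17) on an open set of $w$.

It remains to prove that $Qe\in\mathbb Ce$. Equation (18) now says that $e\cdot(Q\zeta+b)=-2(e'\cdot\zeta-c')$ on the hyperplane. Hence $Qe+2e'\in\mathbb Ce$, and $e\cdot e'=0$ gives $e\cdot Qe=0$.

With $\ell=\ln f$, the last identity reads $(e\cdot\nabla)^2\ell=0$. We differentiate it in $w$ and use $4\partial_w\ell=-\Delta\ell-\nabla\ell\cdot\nabla\ell$, where $\Delta\ell=\operatorname{tr}Q$. The result is

$$0=2e'\cdot Qe-\tfrac12Qe\cdot Qe=-\tfrac32Qe\cdot Qe .$$

So $Qe$ is null and orthogonal to $e$, and is therefore a multiple of $e$. This proves (17).

We next carry (17) to real times. It is equivalent to

$$v\cdot(\nabla-Q\zeta-b)f=0\quad\text{for all }v\in e^\perp=\{v:v\cdot e=0\}. \tag{19}$$

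By (8), at any other $\tilde w$ in the closed disc these equations become

$$v\cdot(T\nabla-Q\zeta-b)f=0,\qquad T=I+\tfrac12(\tilde w-w)Q.$$

The matrix $T$ preserves $e^\perp$. It is injective there, since otherwise a nonconstant affine function would annihilate $f$. If $e\ne0$, then $T$ acts on $\mathbb C^n/e^\perp$ by the same eigenvalue as on $e\in e^\perp$. Hence $T$ is invertible, and (19) holds at $\tilde w$ with $T^{-1}Q$ and $T^{-1}b$.

For $\tilde w=1$ the variable is real. If $e\neq0$, the equations then include the Cauchy–Riemann equation in $e\cdot y$, so they again give (17). The substitution (4) preserves this form.

Conversely, suppose that the initial state has the form (17). The same argument gives (19) at every $w$. At a zero of $f$ the gradient is then a multiple of $e$, so $D=0$.

**Theorem 2.** *For $n\le3$, the remainder in (15) vanishes if and only if, at one time and then at all times,*

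$$\psi=F(e\cdot x)\exp\left(\tfrac12x^TQx+b\cdot x\right), \tag{20}$$

*where $F$ is entire, $Q$ is complex symmetric, and $e$ is either zero or a null eigenvector of $Q$.*

For $n=1$ only $e=0$ is possible. The states (20) are then exactly the wavefunctions of [6], for any solution of the Ermakov equation, displaced along a classical trajectory.

For $n=2$ we get the Gaussians and the displaced states $F(x_1\pm ix_2)e^{\lambda x^2}$, known in optics as spiral beams [15]. That the latter give equality in (16) agrees with an identity of Carlen [16]. Theorem 2 shows that no other states do.

## 5. Rotating anisotropic traps

Let $K(t)=e^{t\Theta}K_0e^{-t\Theta}$, with $\Theta$ real and antisymmetric. Assume that the trap is stable, meaning that all classical phase-space trajectories are bounded. In the rotating frame the classical flow then lies in a compact subgroup of the symplectic group, and so it fixes a Gaussian.

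We take $\rho$ from this rigidly rotating Gaussian. Then $\rho=e^{t\Theta}\rho_0e^{t\Xi}$, where $\Xi=\rho_0^{-1}(R_0-\Theta)\rho_0$. The matrix $\Xi$ is antisymmetric because $\rho\rho^T$ rotates rigidly. It follows that

$$C=e^{-t\Xi}C_0e^{t\Xi},\qquad U^T=e^{-t\Xi}e^{-iht},\qquad W=e^{-ih^Tt}e^{-iht},\qquad h=C_0+i\Xi .$$

The rotating-frame Hamiltonian is equivalent to $\hat a^\dagger h\hat a$ plus a constant. The eigenvalues $\lambda_j$ of the Hermitian matrix $h$ are the signed normal frequencies. Its orthonormal eigenvectors $u_j$ are the polarizations.

All Gaussians have the same time average of $\langle V_B\rangle$, namely $\frac14\operatorname{tr}C_0$. Indeed, any Gaussian has $R+iG=\dot XX^{-1}$ for a classical matrix solution $X=\rho U^\dagger(I+WB)$, with $B$ constant and $\|B\|<1$. Hence its $4\langle V_B\rangle-\operatorname{tr}C_0$ is the derivative of the bounded function $\arg\det(I+WB)$.

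We have $u_j^TWu_k=(u_j\cdot u_k)e^{-i(\lambda_j+\lambda_k)t}$. So $W$ is bounded in the lower half of the complex $t$ plane precisely when

$$u_j\cdot u_k=0\quad\text{whenever}\quad\lambda_j+\lambda_k<0 . \tag{21}$$

Suppose that (21) holds. Then $\|W\|\le1$ in that half plane by the maximum principle, and $\dot W$ decays exponentially as $\operatorname{Im}t\to-\infty$. Apply (12) to $rW$, with $r<1$, and use Stokes' theorem on the half strip below $[0,t_1]$. The vertical sides contribute an amount bounded independently of $r$ and $t_1$. Letting $r\to1$ and using (11) and $D\ge0$, we find

$$\int_0^{t_1}\big(4\langle V_B\rangle-\operatorname{tr}C_0\big)dt\ge-\text{const}.$$

No state then has a time average below the Gaussian value.

Suppose instead that (21) fails. Take $f=\sqrt2\,u\cdot\zeta$ with $|u|=1$. This is a complex Gaussian variable with $\mathbb E_W|f|^2=1$ and $\mathbb E_Wf^2=\sigma=u^TWu$.

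Up to a phase, $f=\alpha X_1+i\beta X_2$, with independent standard normal variables $X_j$ and $\alpha^2-\beta^2=|\sigma|$, $\alpha,\beta\geq0$. For this variable, integration over the polar angle gives $\mathbb E(\bar f/f)=(\alpha-\beta)/(\alpha+\beta)$. Restoring the phase and using (11), we obtain

$$4\langle V_B\rangle-\operatorname{tr}C_0=\frac{\operatorname{Re}(i\bar\sigma\dot\sigma)}{1+\sqrt{1-|\sigma|^2}}. \tag{22}$$

Choose a pair that violates (21), ordered so that $\lambda_j<0$. If $u_j\cdot u_j\ne0$, the choice $u=u_j$ makes (22) a negative constant. Otherwise take $u\propto u_j+\epsilon u_k$. Then (22) equals

$$2\epsilon^2|u_j\cdot u_k|^2(\lambda_j+\lambda_k)+O(\epsilon^3)$$

uniformly in time, which is negative for small $\epsilon$.

**Theorem 3.** *In a stable, uniformly rotating trap of any dimension, Gaussians minimize the long-time average of $\langle V_B\rangle$ among finite-energy states if and only if (21) holds.*

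Consider a planar trap with frequencies $0<\omega_1<\omega_2$ and angular velocity $\varpi>0$. Its normal frequencies solve

$$\lambda^4-(\omega_1^2+\omega_2^2+2\varpi^2)\lambda^2+(\omega_1^2-\varpi^2)(\omega_2^2-\varpi^2)=0,$$

so it is stable for $\varpi<\omega_1$ and for $\varpi>\omega_2$. The rotating-frame Hamiltonian is $\frac12|p-\Theta x|^2+\frac12\sum(\omega_j^2-\varpi^2)x_j^2$.

For $\varpi<\omega_1$ this Hamiltonian is positive, and (21) holds. For $\varpi>\omega_2$ the matrix $h$ has one negative eigenvalue. A null eigenvector would make $C_0$ a multiple of the identity, and then also $K_0$, contrary to $\omega_1<\omega_2$. So (21) fails. Gaussians are optimal below the instability band, and a non-Gaussian state does strictly better above it.

## 6. Example: a rational frequency

We return to the frequency $\Omega=1/(a+bt)$ treated in [6], with $a,b>0$. Put $k^2=1-b^2/4$ and $s=b^{-1}\ln(a+bt)$. The classical solutions $\sqrt{a+bt}\,\cos ks$ and $\sqrt{a+bt}\,k^{-1}\sin ks$ have unit Wronskian. Up to a shift of $\tau$, they give

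$$\rho^2=(a+bt)\left(\cos^2ks+\frac{\sin^2ks}{k^2}\right),\qquad\tan\tau=\frac{\tan ks}k. \tag{23}$$

This $\rho$ is analytic in $b$. For $a=1$, $b=2$ it is the solution used in [6]. The jump of $V_B$ found there at $b=2$ therefore reflects the choice of $a$ and of the initial data. There is nevertheless a transition that affects every state.

### 6.1 Case $0<b<2$

The angle $\tau$ increases by $\pi$ whenever $s$ increases by $\pi/k$. By (16), every finite-energy state has

$$\int_0^{t_1}\langle V_B\rangle\,dt\ \ge\ \frac{n\pi}4\left\lfloor\frac{k}{\pi b}\ln\frac{a+bt_1}{a}\right\rfloor ,$$

which diverges as $t_1\to\infty$.

### 6.2 Case $b\ge2$

Now $\tau$ has a bounded range, so the integral of $\langle V_B\rangle$ over all $t>-a/b$ is finite for every finite-energy state. For $b=2$ we have $\tau=\arctan s$, whose range has length exactly $\pi$. The total integral is then given by (16). For $n\le3$ it takes its least value $n\pi/4$ exactly on the states (20).

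## 7. Data Availability

This work is analytical and produced no data.

## 8. Conclusion

The Ermakov value $n/4\rho^2$ of the mean Bohm potential is the first term of an exact relation, Eq. (15), that holds for all finite-energy states of the isotropic oscillator. The other terms are a Hilbert transform of the mean phase curvature and a non-negative contribution from the complex zeros. In one dimension this contribution is absent only for the Gaussian solutions with quadratic phase. In two and three dimensions it is absent exactly for the states (20). In stable rotating traps, Gaussians minimize the time averaged Bohm potential exactly under condition (21).

We have not listed the states with no remainder for $n\ge4$, nor decided the minimization problem for arbitrary anisotropic modulations.
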